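\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The no shrinking breather theorem]{A short proof of the no shrinking breather theorem for noncompact Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheng and Zhang that complete shrinking breathers with a lower Ricci curvature bound are gradient solitons. The potential function comes from a periodic solution of the conjugate heat equation, and neither $\mathcal L$-geometry nor a blow-down limit is used. A supplementary argument removes the curvature assumption altogether.
\end{abstract}

\maketitle

\section{Introduction}

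Perelman \cite{P} showed that a Ricci flow on a closed manifold can return to an earlier shape only if it is a gradient soliton. This paper concerns the shrinking case on manifolds which need not be compact. All manifolds are connected, and all flows are smooth up to the endpoints of their time intervals.

\begin{defn}
A Ricci flow $(M^n,g(t))_{t\in[t_1,t_2]}$ with complete time-slices is a \emph{complete shrinking breather} if $\alpha g(t_1)=\phi^*g(t_2)$ for some $\alpha\in(0,1)$ and some diffeomorphism $\phi$ of $M$. It is a \emph{shrinking gradient Ricci soliton} if
\[
Ric+\nabla^2f=\frac{g}{2(t_*-t)}
\]
for some $t_*>t_2$ and some smooth function $f$ on $M\times[t_1,t_2]$.
\end{defn}

Perelman's argument starts from a minimizer of the $\mathcal W$ functional, which a noncompact manifold may lack. Qi S. Zhang \cite{Zq} carried it out under conditions at infinity. Lu and Zheng \cite{LZ} instead glued copies of the breather into an ancient solution and blew it down, and Yongjia Zhang \cite{Zy} made this method work for all breathers of bounded curvature. Cheng and Zhang \cite{CZ} then obtained the following theorem. In contrast, Topping \cite{T} has constructed complete expanding breathers which are not solitons.

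\begin{thm}[Cheng--Zhang]\label{main}
If the Ricci curvature of a complete shrinking breather has a lower bound on $M\times[t_1,t_2]$, then the breather is a shrinking gradient Ricci soliton.
\end{thm}

The proof in \cite{CZ}, the only one we know of, combines Ye's theory \cite{Y} of the reduced distance and reduced volume, new local estimates for the reduced distance, Hamilton's compactness theorem, and a passage to weak limits. It also gives asymptotic solitons for a larger class of ancient solutions, which we do not consider.

Our proof uses none of these tools. After normalization the breather is periodic in time, and the Hahn--Banach theorem provides a periodic solution $u=e^{-f}$ of the conjugate heat equation with finite mass. Perelman's pointwise entropy formula then reads
\[
D^*(H+f)=2\left|Ric+\nabla^2f-\tfrac12h\right|^2,\qquad H=2\Delta f-|\nabla f|^2+R,
\]
where $h$ is the normalized metric and $D^*$ is a heat operator with drift. Formally, the left side integrates to zero against $u$ over one period. To justify the integration, we show by the maximum principle that $H$ is bounded from above, and we replace $f$ by $-\log(u+\kappa)$ with $\kappa>0$ small.

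Several ingredients are borrowed. The gluing is from \cite{LZ}, and the periodic curve of base points is from \cite{Zy}. Lemma \ref{distance} adapts Perelman's distance estimate \cite[Lemma 8.3]{P}. Proposition \ref{periodic} is an instance of Khasminskii's principle that a Lyapunov function yields an invariant measure; see \cite{BR} and, for periodic equations, \cite{JQSY}. Lemma \ref{harnack} is a crude form of the Li--Yau type estimate of Kuang and Zhang \cite[Section 3]{KZ}; see also \cite{Ca}. We prove each of these in the form needed, relying only on textbook facts.

In section 2, we normalize the flow and record its evolution equations. In section 3, we construct the periodic solution. Section 4 contains two estimates, from which Theorem \ref{main} is deduced in section 5. Section 6 is not needed for that proof. There we check that the flow is self-similar, and show that with more work the Ricci lower bound can be dropped.

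\section{Preliminaries on the Normalized Flow}

By a parabolic rescaling and a time translation, we arrange that $t_2=-1$ and $t_1=-1/\alpha$. Put $T=-\log\alpha$ and $h(s)=e^{-s}g(-e^s)$ for $s\in[0,T]$. Then
\begin{equation}\label{flow}
\partial_sh=2Ric-h,\qquad h(T)=\phi^*h(0).
\end{equation}
Extend $h$ to all $s\in\mathbb R$ by $h(s+T)=\phi^*h(s)$. The extension is smooth, because at a junction the equation determines all one-sided time derivatives of $h$ from the metric at that time. We work on the mapping torus
\[
N=(M\times\mathbb R)\big/\big((x,s+T)\sim(\phi(x),s)\big),
\]
a manifold without boundary. The metrics $h(s)$ on the slices, their operators $\nabla$ and $\Delta$, the vector field $\partial_s$, and the measure $dh\,ds$ all descend to $N$. Until section 6 we assume that $Ric\geq-Kh$ on $N$, where $K\geq0$. The letter $C$ denotes positive constants which may change from line to line.

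Let $D=\Delta+\partial_s$. For a smooth function $F$, the standard variation formulas and Bochner's formula give
\begin{align}
DR&=R-2|Ric|^2,\label{scalar}\\
D|\nabla F|^2&=|\nabla F|^2+2|\nabla^2F|^2+2\langle\nabla F,\nabla DF\rangle,\label{bochner}\\
D\Delta F&=\Delta F-2\langle Ric,\nabla^2F\rangle+\Delta DF.\nonumber
\end{align}
Consequently $H_F=2\Delta F-|\nabla F|^2+R$ satisfies
\begin{equation}\label{HF}
DH_F=H_F-2|Ric+\nabla^2F|^2+2\Delta DF-2\langle\nabla F,\nabla DF\rangle.
\end{equation}

\section{Construction of the Periodic Solution}

A function $\rho$ on $N$ satisfies a list of inequalities \emph{in the barrier sense} if near each point there is a smooth function $\bar\rho\geq\rho$ which, at that point, equals $\rho$ and satisfies the inequalities.

\begin{lem}\label{distance}
There is a proper, locally Lipschitz function $\rho:N\to[1,\infty)$ such that, in the barrier sense,
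\begin{gather}
|\nabla\rho|\leq1,\qquad D\rho\leq C-\tfrac12\rho,\label{rho1}\\
(\Delta-\partial_s)\rho\leq C\rho.\label{rho2}
\end{gather}
Moreover, $D\rho\leq C$ in the sense of distributions. Only \eqref{rho2} requires the Ricci lower bound.
\end{lem}

\begin{proof}
Take a smooth path $\sigma:[0,T]\to M$, constant near its ends, from a point $p$ to $\phi^{-1}(p)$. Extend it by $\sigma(s+T)=\phi^{-1}(\sigma(s))$. Then $d(x,s)=d_{h(s)}(\sigma(s),x)$ is a function on $N$, and we set $\rho=\sqrt{1+d^2}$.

Given $s_0$ and $A>0$, the closed $h(s_0)$-ball of radius $2A$ about $\sigma(s_0)$ is compact, so $\partial_sh$ is bounded on it for $|s-s_0|\leq1$. Thus, for $s$ close to $s_0$, no curve from $\sigma(s)$ of $h(s)$-length at most $A$ leaves this ball. It follows that $d$ is locally Lipschitz and, as $[0,T]$ is compact, proper on $N$. Choose $r>0$ so small that $d^2$ is smooth on $\{d<2r\}$. On the compact set $\{d\leq r\}$ we may take $\bar\rho=\rho$.

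Now suppose $d=d(x,s)>r$. Let $\gamma:[0,d]\to M$ be a minimizing unit speed $h(s)$-geodesic from $\sigma(s)$ to $x$, and put
\[
I=\int_0^dRic(\gamma',\gamma')\,dz,\qquad\theta(z)=\min\{z/r,1\}.
\]
For $(y,s')$ near $(x,s)$, write $y=\exp_xv_1$ and $\sigma(s')=\exp_{\sigma(s)}v_0$, and extend $v_0,v_1$ to parallel fields along $\gamma$, all with respect to $h(s)$. Let $\bar d(y,s')$ be the $h(s')$-length of the curve $z\mapsto\exp_{\gamma(z)}((1-\theta)v_0+\theta v_1)$. This is a smooth upper barrier for $d$ at $(x,s)$. At that point, the first and second variation formulas give $\nabla\bar d=\gamma'(d)$ and
\begin{align}
\partial_s\bar d&=I-\tfrac12d-\langle\sigma'(s),\gamma'(0)\rangle,\label{first}\\
\Delta\bar d&=\frac{n-1}{r}+\int_0^r(1-\theta^2)Ric(\gamma',\gamma')\,dz-I\leq C-I.\nonumber
\end{align}
Adding, we get $D\bar d\leq C-d/2$. Subtracting and using $I\geq-Kd$, we get $(\Delta-\partial_s)\bar d\leq C(1+d)$. Hence $\bar\rho=(1+\bar d^{\,2})^{1/2}$ satisfies \eqref{rho1} and \eqref{rho2}.

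Finally, the barriers show that $D\rho\leq C$ almost everywhere. On each slice the cut locus contributes a nonpositive measure to $\Delta\rho$, and $\rho$ is locally Lipschitz in $s$. So the inequality also holds in the sense of distributions.
\end{proof}

\begin{prop}\label{periodic}
There is a smooth function $u>0$ on $N$ such that $dm=u\,dh\,ds$ is a probability measure and
\begin{equation}\label{invariant}
\int_ND\psi\,dm=0\qquad\text{for all }\psi\in C_c^\infty(N).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{rho1}, we have $D\rho\leq b-1$ for some continuous function $b$ of compact support. If $\psi\in C_c^\infty(N)$, then $\rho+\psi$ attains its minimum, and at a minimum point
\[
0\leq D(\bar\rho+\psi)\leq b-1+D\psi.
\]
Thus, in the space $C_0(N)$ of continuous functions vanishing at infinity, the affine subspace $b+D(C_c^\infty(N))$ misses the open convex set $U=\{v:\sup v<1\}$. The Hahn--Banach and Riesz theorems give a nonzero finite signed measure $m$ with
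\[
\int_Nv\,dm\leq\int_N(b+D\psi)\,dm\qquad\text{for all }v\in U,\ \psi\in C_c^\infty(N).
\]
Scaling $\psi$ gives \eqref{invariant}, and scaling nonpositive functions $v$ gives $m\geq0$. We normalize so that $m(N)=1$.

Since $\partial_s\,dh=(R-\frac n2)\,dh$, equation \eqref{invariant} says that $m$ is a distributional solution of the normalized conjugate heat equation
\begin{equation}\label{conjugate}
\partial_su=\Delta u-\left(R-\tfrac n2\right)u.
\end{equation}
By interior parabolic regularity, $m$ has a smooth density $u\geq0$. If the lift of $u$ to $M\times\mathbb R$ vanished at some $(x,s)$, it would vanish on $M\times(-\infty,s]$ by the strong maximum principle, and then everywhere by periodicity. Hence $u>0$.
\end{proof}

From now on we write
\[
f=-\log u,\qquad H=H_f,\qquad S=Ric+\nabla^2f-\tfrac12h.
\]
Applying \eqref{invariant} to a product, we see that the formal adjoint of $D$ with respect to $m$ is
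\[
D^*=2\Delta-2\langle\nabla f,\nabla\,\cdot\,\rangle-D=\Delta-\partial_s-2\langle\nabla f,\nabla\,\cdot\,\rangle.
\]
Equation \eqref{conjugate} is equivalent to $Df=H-\frac n2$. Together with \eqref{HF}, this gives
\begin{equation}\label{fH}
D^*f=\tfrac n2-R-|\nabla f|^2,\qquad D^*H=2|Ric+\nabla^2f|^2-H.
\end{equation}
Since $2(R+\Delta f)=H+|\nabla f|^2+R$, we obtain
\begin{gather}
D^*(H+f)=2|S|^2,\label{perelman}\\
D^*H\geq\frac1{2n}\left(H+|\nabla f|^2+R\right)^2-H.\label{riccati}
\end{gather}
The first of these is Perelman's formula \cite[Proposition 9.1]{P}.

\section{Estimates on the Periodic Solution}

For $\varepsilon\in(0,1)$, let $\xi=(1-\varepsilon\rho)_+$ and $\eta=\xi^2$. These functions have compact support and increase to $1$ as $\varepsilon\searrow0$. The constants $C$ below do not depend on $\varepsilon$.

\begin{lem}\label{harnack}
The function $H$ is bounded from above.
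\end{lem}

\begin{proof}
Suppose that $\eta H$ has a positive maximum, and work at a point where it is attained. Replacing $\rho$ by its barrier preserves the local maximum, so we may treat $\xi$ as smooth. Then $\xi\nabla H=-2H\nabla\xi$ and $D^*(\xi^2H)\leq0$, whence
\begin{equation}\label{max}
\xi^2D^*H\leq\left(6|\nabla\xi|^2-2\xi D^*\xi\right)H.
\end{equation}
As $\varepsilon\rho<1$ at this point, Lemma \ref{distance} gives $|\nabla\xi|\leq1$ and $D^*\xi\geq-C-2|\nabla f|$. Put $Z=\xi^2(H+|\nabla f|^2)$. Multiplying \eqref{max} by $\xi^2$, and using \eqref{riccati} and $R\geq-nK$, we find
\[
\frac1{2n}(Z-nK)_+^2\leq\big(C+4\sqrt Z\big)Z.
\]
Therefore $\max\eta H\leq Z\leq C$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{integral}
If a smooth function $w$ on $N$ is bounded from above and $D^*w$ is bounded from below, then $\int_ND^*w\,dm\leq0$.
\end{lem}

\begin{proof}
The cut-off $\eta$ is a convex function of $\rho$ with derivative in $[-2\varepsilon,0]$. By Lemma \ref{distance}, $D\eta\geq-C\varepsilon$ in the sense of distributions. Testing this against $\psi u$ and $(1-\psi)u$ gives
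\begin{equation}\label{cutoff}
\left|\int_N\eta\,D^*\psi\,dm\right|\leq C\varepsilon\qquad\text{for every smooth }\psi:N\to[0,1].
\end{equation}
We may assume $w\leq0$. Take $\psi=e^{\delta w}$ with $\delta=\sqrt\varepsilon$. Since $D^*\psi\geq\delta\psi D^*w$, we get
\[
\int_N\eta\,e^{\delta w}D^*w\,dm\leq C\sqrt\varepsilon.
\]
Let $\varepsilon\to0$ and apply Fatou's lemma.
\end{proof}

\section{The Shrinking Gradient Ricci Soliton}

\begin{proof}[Proof of Theorem \ref{main}]
For $\kappa>0$, the function
\[
w=H-\log(u+\kappa)=H+f-\log(1+\kappa e^f)
\]
is bounded from above by Lemma \ref{harnack}. The first two derivatives of $\log(1+\kappa e^f)$ with respect to $f$ are $a$ and $a-a^2$, where $a=\kappa/(u+\kappa)\in(0,1)$. So \eqref{fH} and \eqref{perelman} give
\[
D^*w=2|S|^2+a\left(R-\tfrac n2\right)+a^2|\nabla f|^2\geq2|S|^2-\left(nK+\tfrac n2\right)a.
\]
By Lemma \ref{integral},
\[
2\int_N|S|^2\,dm\leq\left(nK+\tfrac n2\right)\int_N\frac{\kappa}{u+\kappa}\,dm.
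\]
The right side tends to zero as $\kappa\to0$, by dominated convergence. Hence $S=0$. In terms of the original flow, this says that $Ric+\nabla^2f=g/(-2t)$.
\end{proof}

\section{Further Remarks}

\subsection{Self-Similarity}
Once $S=0$, the breather is the self-similar flow generated by $f$, known as the canonical form of the soliton. Indeed, let $X=\partial_s+\nabla f$. Then $\partial_sh+\mathcal L_{\nabla f}h=2S=0$ and $Xf=\operatorname{tr}S=0$. Integrating $S(\gamma',\gamma')=0$ along $\gamma$ and using \eqref{first}, we find that $X\bar d=\langle\nabla f-\sigma',\gamma'(0)\rangle$, evaluated at $\sigma(s)$. This is bounded, so $\rho$ grows at most linearly along integral curves and $X$ is complete. Its flow gives isometries $(M,h(0))\to(M,h(s))$ which preserve $f$.

\subsection{Removing the Curvature Assumption}
The Ricci lower bound served only to bound $H$ from above and $R$ from below. We can do without it by approximating $f$ with solutions of an equation governed by $D$, for which \eqref{rho1} suffices. In related work, Huang and Peng \cite[Theorem 3.5]{HP} recently proved entropy monotonicity for complete Ricci flows under a scalar curvature lower bound alone. We do not use their result.

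\begin{thm}\label{general}
Every complete shrinking breather is a shrinking gradient Ricci soliton.
\end{thm}

\begin{proof}
Section 3, apart from \eqref{rho2}, and the estimate \eqref{cutoff} remain valid. We write $\|\cdot\|$ for the norm of $L^2(m)$.

\emph{Step 1. Two facts about $D$.} Let $w$ be smooth on $N$.
\begin{itemize}
\item[(i)] If $Dw\geq cw^2-C$ on $\{w>0\}$ for some $c>0$, then $w$ is bounded from above.
\item[(ii)] If $w$ is bounded from above and $Dw$ from below, then $\int_NDw\,dm\leq0$.
\end{itemize}
For (i), note that \eqref{max} holds with $D,w$ in place of $D^*,H$ at a positive maximum of $\eta w$. Since $D\xi\geq-C$, it gives $c(\eta w)^2\leq C+C\eta w$ there. For (ii), assume $w\leq0$, and let $\psi=e^{\delta w}$ with $\delta=\sqrt\varepsilon$. By \eqref{cutoff}, the formula for $D^*$, and $|\nabla\eta|^2\leq4\varepsilon^2\eta$,
\[
\int_N\eta D\psi\,dm\leq C\varepsilon-2\int_N\langle\nabla\eta,\nabla\psi\rangle\,dm
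\leq C\varepsilon+4\varepsilon^2+\int_N\eta\frac{|\nabla\psi|^2}{\psi}\,dm.
\]
As $D\psi=\delta\psi Dw+|\nabla\psi|^2/\psi$, Fatou's lemma applies as before.

By \eqref{scalar} and (i) with $w=-R$, the scalar curvature is bounded from below. This is a weak form of a theorem of Chen \cite{Ch}, obtained by his method.

\emph{Step 2. An integral identity.} Let $G(f)=\kappa^{-1}\arctan(\kappa f)$ with $0<\kappa<1$, so that $0<G'\leq1$ and $|G''|\leq\kappa G'$. By \eqref{fH},
\[
-D^*G(f)=G'\left(R-\tfrac n2\right)+(G'-G'')|\nabla f|^2,
\]
which is bounded from below uniformly in $\kappa$. Since $G$ is bounded, \eqref{cutoff} and monotone convergence show that this function has integral zero. Let $\kappa\to0$. Fatou's lemma shows that $R$ and $|\nabla f|^2$ are integrable, and dominated convergence then gives
\begin{equation}\label{energy}
\int_N\left(R+|\nabla f|^2\right)dm=\frac n2.
\end{equation}
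Moreover, $\nabla(\eta G(f))\to\nabla f$ in $L^2(m)$ if we let first $\varepsilon$ and then $\kappa$ tend to zero. After smoothing, we obtain for each $\lambda\geq1$ a function $f_0\in C_c^\infty(N)$ with $\|\nabla(f-f_0)\|\leq1/\lambda$. We add a constant to $f_0$ to make it nonnegative.

\emph{Step 3. The approximate potential.} There is a bounded smooth function $F$ on $N$ with
\[
DF=\lambda(F-f_0).
\]
Indeed, on $M\times\mathbb R$ this is a linear heat equation in the time $-s$. Solve it with zero initial and boundary values on $\Omega_i\times(-\infty,i]$, where the $\Omega_i$ are smooth precompact domains exhausting $M$. The solutions lie between $0$ and $\sup f_0$, and increase to the minimal nonnegative solution on $M\times\mathbb R$. By minimality, that solution descends to $N$.

In the rest of this step, constants may depend on $\lambda$ and $f_0$. Let $q=(1+|\nabla F|^2)^{1/2}$. From \eqref{bochner} and $|\nabla q|\leq|\nabla^2F|$ we get $Dq\geq-\lambda|\nabla f_0|$. Thus $D(q+F^2)\geq2q^2-C$, and $|\nabla F|$ is bounded by (i).

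Next let $w=-H_F-R/\lambda$. By \eqref{scalar} and \eqref{HF},
\begin{equation}\label{Dw}
\begin{split}
Dw={}&w+2|Ric+\nabla^2F|^2+\frac2\lambda|Ric|^2\\
&-2\lambda\Delta(F-f_0)+2\lambda\langle\nabla F,\nabla(F-f_0)\rangle.
\end{split}
\end{equation}
With $Y=|Ric|+|\nabla^2F|$, we have $|w|\leq C(1+Y)$ and $Dw\geq cY^2-C$ for some $c>0$. So (i) and (ii) give $\int_NDw\,dm\leq0$. In particular $Y\in L^2(m)$, and every term of \eqref{Dw} is integrable.

\emph{Step 4. The limit $\lambda\to\infty$.} Integration by parts with the cut-off $\eta$ gives $\int_N\Delta v\,dm=\int_N\langle\nabla v,\nabla f\rangle\,dm$ for $v=F$ and $v=f_0$. By \eqref{energy}, both $\int_NH_F\,dm$ and $\int_NR\,dm$ are therefore at most $n/2$. The second line of \eqref{Dw} has integral
\[
2\lambda\int_N\langle\nabla(F-f),\nabla(F-f_0)\rangle\,dm\geq\lambda\|\nabla(F-f)\|^2-\lambda\|\nabla(f-f_0)\|^2.
\]
Integrating \eqref{Dw}, we conclude that
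\[
2\|Ric+\nabla^2F\|^2+\lambda\|\nabla(F-f)\|^2\leq\frac n2+\frac{n+2}{2\lambda}.
\]
Let $\lambda\to\infty$. Then $\nabla F\to\nabla f$ in $L^2(m)$, so $\int_N(R+\Delta F)\,dm\to n/2$ by \eqref{energy}. Hence
\[
2\left\|Ric+\nabla^2F-\tfrac12h\right\|^2=2\|Ric+\nabla^2F\|^2-2\int_N(R+\Delta F)\,dm+\frac n2\longrightarrow0.
\]
Since $\nabla^2F\to\nabla^2f$ in the sense of distributions, $S=0$.
\end{proof}

A complete shrinking Ricci soliton whose vector field is complete generates a shrinking breather. By Theorem \ref{general}, it admits a gradient shrinking soliton structure. This was proved by Naber \cite{N} for bounded curvature, and in \cite{CZ} under a Ricci lower bound.

\begin{thebibliography}{99}

\bibitem{BR} V. I. Bogachev and M. R\"ockner, \emph{A generalization of Khasminskii's theorem on the existence of invariant measures for locally integrable drifts}, Theory Probab. Appl. \textbf{45} (2000), 363--378.

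\bibitem{Ca} X. Cao, \emph{Differential Harnack estimates for backward heat equations with potentials under the Ricci flow}, J. Funct. Anal. \textbf{255} (2008); arXiv:0805.3381.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem{CZ} L. Cheng and Y. Zhang, \emph{Perelman-type no breather theorem for noncompact Ricci flows}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2011.14973.

\bibitem{HP} S. Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem{JQSY} M. Ji, W. Qi, Z. Shen, and Y. Yi, \emph{Existence of periodic probability solutions to Fokker--Planck equations with applications}, J. Funct. Anal. \textbf{277} (2019).

\bibitem{KZ} S. Kuang and Q. S. Zhang, \emph{A gradient estimate for all positive solutions of the conjugate heat equation under Ricci flow}, J. Funct. Anal. \textbf{255} (2008); arXiv:math/0611298.

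\bibitem{LZ} P. Lu and Y. Zheng, \emph{New proofs of Perelman's theorem on shrinking breathers in Ricci flow}, J. Geom. Anal. \textbf{28} (2018); arXiv:1705.08325.

\bibitem{N} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{T} P. M. Topping, \emph{Nontrivial breathers for Ricci flow}, arXiv:2107.14676.

\bibitem{Y} R. Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. \textbf{360} (2008); arXiv:math/0609320.

\bibitem{Zq} Q. S. Zhang, \emph{A no breathers theorem for some noncompact Ricci flows}, Asian J. Math. \textbf{18} (2014), 727--756.

\bibitem{Zy} Y. Zhang, \emph{A note on Perelman's no shrinking breather theorem}, J. Geom. Anal. \textbf{29} (2019); arXiv:1803.03660.

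\end{thebibliography}

\end{document}
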